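\documentclass[10pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cau}{\mathcal{C}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[Vortices bounded by an ellipse]{Rigidity results for rotating vortices bounded by an ellipse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35Q31, 76B47, 35N25, 35R35, 30E20.}
\keywords{Vortex patch, Kirchhoff ellipse, overdetermined problem, Schwarz function, moving planes.}

\begin{abstract}
We prove that, if the outer interface of a doubly connected rotating vortex of the planar Euler equations is an ellipse, then the inner one is a confocal ellipse. This settles the case left open by Hmidi, Mateu, and Verdera, who assumed the inner interface to be the ellipse. Our theorem allows any finite number of cores bounded by arbitrary Jordan curves, arbitrary values of the vorticity, and a linear background flow. We also show that a vortex with any finite number of monotonically ordered layers and positive relative vorticity cannot be bounded by an ellipse unless it is uniform. The first proof studies the Schwarz function of the core at the foci. The second combines the method of moving planes with analytic continuation along the major axis.
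\end{abstract}

\maketitle

\section{Vortices bounded by an ellipse}
\label{sec:intro}

This paper asks what a uniformly rotating vortex can look like inside when its outer boundary is an ellipse. We treat two classes of piecewise constant vortices: those with finitely many disjoint cores, and those with finitely many nested layers.

\subsection{Vortices with cores}

We identify $\R^2$ with $\C$ and write $z=x+iy$. Throughout, $E$ is the interior of an ellipse that is not a circle. Let $D_1,\dots,D_n$, with $n\ge1$, be nonempty open sets with closures in $E$, and consider the vorticity
\begin{equation}\label{eq:omega}
\omega=\omega_0\chi_E+\sum_{j=1}^n c_j\chi_{D_j},\qquad \omega_0\in\R,\quad c_j\in\R\setminus\{0\}.
\end{equation}
Given a real polynomial $q(x,y)$ of degree at most two, the stream function $\psi$ and the \emph{relative stream function} $u$ are
\begin{equation}\label{eq:u}
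\psi(z)=-\frac1{2\pi}\int_\C\log|z-w|\,\omega(w)\dd A(w),\qquad u=\psi+q .
\end{equation}
They are of class $C^1$ in the whole plane, and $-\Delta\psi=\omega$. The vortex is in equilibrium when every interface is a relative streamline:
\begin{equation}\label{eq:steady}
u\ \text{ is constant on each of }\ \partial E,\ \partial D_1,\dots,\partial D_n .
\end{equation}
For $q=\frac\Omega2|z-z_0|^2$, this says that $\omega$ evolves under the Euler equations by rigid rotation about $z_0$ with angular velocity $\Omega$. A general $q$ adds a uniform strain or shear, as in \cite{MS}. Since the curve $\partial E$ is prescribed, \eqref{eq:steady} is an overdetermined problem for the inner interfaces.

\begin{theorem}[An elliptical outer interface forces a confocal core]\label{th:main1}
Let $D_1,\dots,D_n$ be Jordan domains whose closures are pairwise disjoint and contained in $E$. If \eqref{eq:omega}--\eqref{eq:steady} hold for some $q$, then $n=1$ and $\partial D_1$ is an ellipse confocal with $\partial E$.
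\end{theorem}

No regularity or symmetry of the curves $\partial D_j$ is assumed.

Kirchhoff discovered that a uniform elliptical patch with semiaxes $a,b$ and vorticity $\omega_0$ rotates with angular velocity $\omega_0ab/(a+b)^2$. Polvani and Flierl \cite{PF} found rotating vortices bounded by confocal ellipses. Many other rotating patches have been obtained by bifurcation, both simply connected \cite{Bu,HMW} and doubly connected \cite{HHMV}. We refer to \cite{GPSY} for radial symmetry results and to \cite{Hm} for a recent survey.

The closest earlier result is due to Hmidi, Mateu, and Verdera \cite[Theorem 2]{HMV}. For $n=1$ and rigid rotation, they proved that, if the \emph{inner} interface is an ellipse, then the outer one is a confocal ellipse. The case in which the \emph{outer} interface is the ellipse was left open. In that case the boundary condition leads to a field for the core which may be unbounded at the foci, and no ellipse produces such a field. Theorem \ref{th:main1} covers this case and gives the following classification.

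\begin{theorem}[Classification for rigid rotation]\label{th:main2}
Let $D_1,\dots,D_n$ be as in Theorem \ref{th:main1}, and let $q=\frac\Omega2|z-z_0|^2$. Then \eqref{eq:steady} holds if and only if $n=1$, $\partial D_1$ is an ellipse confocal with $\partial E$, $z_0$ is their center, $\omega_0\ne0$, and
\begin{equation}\label{eq:PF}
\omega_0+c_1=-\omega_0\,\frac{\mu_1(\mu_1-\mu_0)}{1-\mu_1^2},\qquad
\Omega=\frac{\omega_0}4\Big(1-\frac{\mu_0}{\mu_1}\Big),
\end{equation}
where $0<\mu_0<\mu_1<1$ are the values of $(a-b)/(a+b)$ for $E$ and $D_1$. In particular, an elliptical patch with holes, $\chi_{E\setminus(D_1\cup\dots\cup D_n)}$, never rotates rigidly.
\end{theorem}

The relations \eqref{eq:PF} for a confocal pair are those of \cite{PF,HMV}. What is new is that there are no other solutions.

As in \cite{HMV}, we work with Cauchy transforms. The streamline condition becomes a differential equation for the Schwarz function of the core (see \cite{Da} for this notion). A residue at a branch point shows that the field is bounded at the foci. A comparison of the two branches then shows that the Schwarz function is algebraic, and we conclude by the simplest instance of functional transcendence (cf.\ \cite{Ax}).

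\subsection{Multi-layer vortices}

Our second class consists of nested layers. We suppose that the vorticity in $E$ is a function of $u$ and that there are no stagnation points on the inner interfaces. More precisely, for some $0<t_1<\dots<t_n$,
\begin{equation}\label{eq:layers}
u=0\ \text{ on }\partial E,\qquad D_j=\{z\in E:u>t_j\},\qquad \nabla u\ne0\ \text{ on }\Gamma_j:=\{z\in E:u=t_j\}.
\end{equation}
Put $D_0=E$ and $D_{n+1}=\emptyset$. In the layer $L_j=D_j\setminus\overline{D_{j+1}}$ we have $-\Delta u=g_j$, where
\[
g_j=\omega_0+c_1+\dots+c_j-\Delta q\qquad(0\le j\le n)
\]
is the \emph{relative vorticity}. For rigid rotation, $\Delta q=2\Omega$.

\begin{theorem}[Monotone multi-layer vortices]\label{th:main3}
For no $n\ge1$ and no $q$ is there a vortex satisfying \eqref{eq:omega}, \eqref{eq:u}, and \eqref{eq:layers} in which $c_1,\dots,c_n$ have the same sign and $g_0,\dots,g_n$ are positive.
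\end{theorem}

Nothing is assumed about the shape of the inner interfaces. The positivity hypothesis cannot simply be dropped, since the vortices \eqref{eq:PF} with $\omega_0>0$ have $g_1<0<g_0$. We do not classify vortices with three or more layers outside the hypotheses of Theorem \ref{th:main3}. The theorem is a planar counterpart of the classical question whether a stratified rotating planet can have an ellipsoidal surface; see \cite{Mo}.

The proof begins with the method of moving planes \cite{Se,GNN}. At the interfaces we play Hopf's lemma on the two sides against the transmission conditions, as is done for two-phase overdetermined problems in \cite{KS,DS}. We then continue all the Schwarz functions along the major axis up to a focus. The sign condition on the jumps $c_j$ prevents their singularities from cancelling one another.

\subsection*{Outline}

Section \ref{sec:proof1} contains the proofs of Theorems \ref{th:main1} and \ref{th:main2}, and Section \ref{sec:proof2} that of Theorem \ref{th:main3}.

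\section{Proof of Theorems \ref{th:main1} and \ref{th:main2}}
\label{sec:proof1}

After a similarity, the foci of $E$ are $\pm1$; its semiaxes are $a>b$. The letter $r$ denotes a branch of $\sqrt{z^2-1}$, with $r\sim z$ at infinity when $z\notin E$. We put $\zeta=z+r$, so that
\[
\zeta^{-1}=z-r,\qquad z=\tfrac12(\zeta+\zeta^{-1}),\qquad \mathrm d\zeta/\mathrm dz=\zeta/r .
\]
The confocal ellipses are the curves $|\zeta|=\mathrm{const}>1$. The Cauchy transform of a bounded open set $D$,
\[
\Cau_D(z)=\frac1\pi\int_D\frac{\dd A(w)}{z-w},
\]
is bounded and continuous in $\C$, and $\partial_{\bar z}\Cau_D=\chi_D$. For the ellipse, with $\mu=(a-b)/(a+b)$, one has the classical formulas (see \cite{HMV})
\begin{equation}\label{eq:CE}
\Cau_E=\bar z-\mu z\ \text{ in }E,\qquad \Cau_E=2ab\,\zeta^{-1}=ab\,\frac{1-\zeta^{-2}}{r}\ \text{ outside }E .
\end{equation}
We write $\Cau=\sum_{j=1}^nc_j\Cau_{D_j}$, so that $-4\partial_z\psi=\omega_0\Cau_E+\Cau$. For a holomorphic function $f$, we set $f^*(z)=\overline{f(\bar z)}$.

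\begin{proof}[Proof of Theorem \ref{th:main1}]
\textbf{Step 1.} \emph{The field of the cores.}
On $\partial E$, the function $\psi=\mathrm{const}-q$ is a trigonometric polynomial of degree at most two in $\arg\zeta$. Outside $E$, it is the sum of a multiple of $\log|\zeta|$ and a bounded harmonic function. Hence
\[
\psi=d\log|\zeta|+\re\big(d_0+d_1\zeta^{-1}+d_2\zeta^{-2}\big)\quad\text{outside }E
\]
for some constants $d,d_0,d_1,d_2$. Differentiating and using \eqref{eq:CE}, we obtain
\begin{equation}\label{eq:field}
\Cau=\frac{p(\zeta^{-1})}{r}=\ell_0(z)-\frac{Q(z)}{r}\quad\text{outside }E,
\end{equation}
where $p,Q$ are polynomials of degree at most two and $\ell_0$ is affine. So far, only the condition on $\partial E$ has been used.

The function $\Cau$ is holomorphic in the connected set $G=\C\setminus\bigcup_j\overline{D_j}$. Choose smooth Jordan curves $\gamma_j\subset G$ such that $\gamma_j$ surrounds $\overline{D_j}$ and no other core. Then
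\begin{equation}\label{eq:period}
\oint_{\gamma_j}\Cau\dd z=2i\,c_j|D_j|\ne0 .
\end{equation}
In particular, $Q\not\equiv0$. Thus $r=Q/(\ell_0-\Cau)$ extends to $G$ as a single-valued square root of $z^2-1$, and \eqref{eq:field} holds in $G$. It follows that $\pm1\notin G$ and that each $\gamma_j$ surrounds either both foci or neither. In the latter case the right-hand side of \eqref{eq:field} would extend holomorphically inside $\gamma_j$, contrary to \eqref{eq:period}. So each $\overline{D_j}$ contains both foci, and $n=1$.

From now on we write $D=D_1$, $\Gamma=\partial D$, $c=c_1$, and $g=\omega_0-\Delta q$. By \eqref{eq:CE} and \eqref{eq:field}, there is an affine function $\ell$ such that
\begin{equation}\label{eq:P}
4\partial_zu=-g\bar z+P\ \text{ in }E\setminus\overline D,\qquad P=\ell(z)+\frac{Q(z)}r .
\end{equation}
Moreover, \eqref{eq:field} gives
\begin{equation}\label{eq:infinity}
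\frac{Q(z)}{z\sqrt{1-z^{-2}}}=\ell_0(z)-\frac{c|D|}{\pi z}+O(z^{-2})\quad\text{as }z\to\infty .
\end{equation}

\textbf{Step 2.} \emph{An equation for the Schwarz function.}
The function $H=\bar z-\Cau_D$ is holomorphic in $D$ and continuous in $\overline D$. On $D\setminus\{\pm1\}$, consider the two-valued function
\[
S=H+\frac1c\Big(\ell_0-\frac Qr\Big).
\]
Fix $z_*\in\Gamma\setminus\{\pm1\}$. By the Schoenflies theorem, $z_*$ has arbitrarily small simply connected neighborhoods $N$ for which $N\cap D$ and $N\setminus\overline D$ are connected. The branch of $r$ defined in $G$ extends to $N$, and the corresponding branch of $S$ satisfies $S=\bar z$ on $N\cap\Gamma$. In particular, it is not constant.

By \eqref{eq:P}, we have $4u=-g|z|^2+F(z)+F^*(\bar z)$ in $N\setminus D$ for a primitive $F$ of $P$ in $N$. We claim that
\begin{equation}\label{eq:integral}
-gzS+F(z)+F^*(S)=4u|_\Gamma\quad\text{in $D$, near }z_* .
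\end{equation}
Indeed, the difference of the two sides is holomorphic there and tends to zero on $\Gamma$. Its extension by zero is holomorphic near $z_*$ by Rad\'o's theorem (a continuous function that is holomorphic off its zero set is holomorphic), and therefore vanishes identically. Differentiating \eqref{eq:integral}, we get
\begin{equation}\label{eq:ode}
P-gS+\Big(\ell^*(S)+\frac{Q^*(S)}{\rho}-gz\Big)S'=0,\qquad\text{where }\rho^2=S^2-1 .
\end{equation}
Consequently,
\begin{equation}\label{eq:ode2}
(S^2-1)\big[P-gS+(\ell^*(S)-gz)S'\big]^2=Q^*(S)^2(S')^2 .
\end{equation}

We show that \emph{both} branches of $S$ are nonconstant and satisfy \eqref{eq:ode2} throughout $D\setminus\{\pm1\}$, the same branch of $r$ being used in $P$ and in $S$. If $D$ contains a focus, this follows by analytic continuation, because the Riemann surface of $r$ over $D\setminus\{\pm1\}$ is connected. Otherwise both foci lie on $\Gamma$, and $r$ has two single-valued branches in $D$. The branch defined in $G$ continues into one of them across each of the two arcs of $\Gamma\setminus\{\pm1\}$. The two arcs give different branches, since $z^2-1$ has no holomorphic square root in a punctured neighborhood of $1$. So the preceding argument applies to both.

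Factoring \eqref{eq:ode2}, we see that each branch of $S$ also satisfies \eqref{eq:ode} locally, for a suitable choice of the square root $\rho$.

\textbf{Step 3.} \emph{A residue at the foci.}
We claim that $Q(\pm1)=0$. Suppose, for instance, that $Q(1)\ne0$. Since $\Cau$ is bounded, $1\notin\Gamma$, and hence $1\in D$. In the local parameter $\tau$ defined by $z=1+\tau^2$, the function $S$ has a simple pole at $\tau=0$, and $\rho=\pm S\sqrt{1-S^{-2}}$ is meromorphic. For one choice of this sign, \eqref{eq:ode} is an identity between meromorphic differentials near $\tau=0$:
\[
P\dd z-g\dd(zS)+\ell^*(S)\dd S+\frac{Q^*(S)}{\rho}\dd S=0 .
\]
The first term is holomorphic in $\tau$, and the next two are exact, so none of these has a residue. By \eqref{eq:infinity}, the last term equals
\[
\pm\Big(\ell_0^*(S)-\frac{c|D|}{\pi S}+O(S^{-2})\Big)\dd S,
\]
whose residue is $\pm c|D|/\pi\ne0$. This contradiction proves the claim.

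Thus $Q=\kappa(z^2-1)$ for a constant $\kappa$. By \eqref{eq:infinity}, $\ell_0=\kappa z$ and $\kappa=ck$, where $k=2|D|/\pi>0$. In particular, $\kappa$ is real and nonzero.

\textbf{Step 4.} \emph{The Schwarz function is algebraic.}
The two branches of $S$ are now $S_\pm=H+k(z\mp r)$. On a small disc in $D\setminus\{\pm1\}$ where $S_\pm^2\ne1$, equation \eqref{eq:ode} reads $A_\pm+B_\pm S_\pm'=0$, with
\[
A_\pm=\ell(z)\pm\kappa r-gS_\pm,\qquad B_\pm=\ell^*(S_\pm)+\kappa\rho_\pm-gz,\qquad \rho_\pm^2=S_\pm^2-1 .
\]
The difference $S_--S_+=2kr$ does not involve the unknown function $H$, and its derivative is $2kz/r$. We can therefore eliminate the derivatives:
\begin{equation}\label{eq:alg}
r\,(A_-B_+-A_+B_-)+2kz\,B_+B_-=0 .
\end{equation}
Substitute $S_-=S_++2kr$ and regard the left-hand side as a polynomial in $z,S_+,r,\rho_+,\rho_-$. Its product over the four choices of signs of $\rho_+$ and $\rho_-$ reduces to a polynomial in $z,S_+,r$. Multiplying this by its image under $r\mapsto-r$, we obtain a polynomial $\Pi$ in two variables with $\Pi(z,S_+(z))=0$. At $z=1$ we have $r=0$, so
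\[
\Pi(1,s)=(2k)^8\big[(\ell^*(s)-g)^2-\kappa^2(s^2-1)\big]^8 .
\]
This is not the zero polynomial, because $\kappa\ne0$ and $s^2-1$ is not a square. Hence $S_+$ is algebraic, and so is $S_-$.

\textbf{Step 5.} \emph{Identification of the core.}
We return to a point $z_*\in\Gamma\setminus\{\pm1\}$. Since $P=\ell+\kappa r$, the primitive $F$ is the sum of a polynomial and $\frac\kappa2\big(zr-\log(z+r)\big)$. Put $\rho=r^*(S)$ and
\[
\Phi=(z+r)(S+\rho).
\]
By Step 4 and \eqref{eq:integral}, both $\Phi$ and $\log\Phi$ are algebraic functions of $z$, hence meromorphic on a common compact Riemann surface. There, $\mathrm d\Phi/\Phi$ is exact and has no residues. So $\Phi$ has neither zeros nor poles, and is constant.

On $\Gamma$ we have $S=\bar z$ and $\rho=\bar r$, so $\Phi=|z+r|^2$. Therefore $|z+r|$ is locally constant on $\Gamma\setminus\{\pm1\}$. The same is true of the continuous function
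\[
|z-1|+|z+1|=|z+r|+|z+r|^{-1},
\]
which is then constant on $\Gamma$. Thus $\Gamma$ lies in the segment $[-1,1]$ or in an ellipse with foci $\pm1$. Being a Jordan curve, it is the whole of such an ellipse.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main2}]
By Theorem \ref{th:main1}, it suffices to check \eqref{eq:steady} for a confocal pair. Let $E_\mu$ be the ellipse bounded by $|\zeta|=\mu^{-1/2}$, so that $E=E_{\mu_0}$ and $D_1=E_{\mu_1}$. On $\partial E_\mu$, with $\theta=\arg\zeta$,
\[
|z|^2=\mathrm{const}+\tfrac12\cos2\theta,\qquad \re z^2=\mathrm{const}+\tfrac14(\mu+\mu^{-1})\cos2\theta .
\]
By \eqref{eq:CE}, the stream function of $\chi_{E_\mu}$ is $\mathrm{const}-\frac14(|z|^2-\mu\re z^2)$ in $E_\mu$, and a combination of $1$, $\log|\zeta|$, and $\re\zeta^{-2}$ outside. On $\partial E_{\mu'}$ it therefore equals $\mathrm{const}-\frac1{16}\Lambda\cos2\theta$, where
\[
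\Lambda=2-\mu\mu'-\mu/\mu'\ \text{ if }\mu'\ge\mu,\qquad \Lambda=(1-\mu^2)\mu'/\mu\ \text{ if }\mu'\le\mu .
\]
Hence \eqref{eq:steady} is equivalent to $\Omega z_0=0$ together with
\[
4\Omega=\omega_0(1-\mu_0^2)+c_1(1-\mu_1^2)\frac{\mu_0}{\mu_1}
=\omega_0\Big(2-\mu_0\mu_1-\frac{\mu_0}{\mu_1}\Big)+c_1(1-\mu_1^2).
\]
The second equality reduces to $c_1(1-\mu_1^2)=-\omega_0(1-\mu_0\mu_1)$, and the two together are equivalent to \eqref{eq:PF}. Since $c_1\ne0$, we get $\omega_0\ne0$, then $\Omega\ne0$ and $z_0=0$. Finally, $\omega_0+c_1\ne0$, so the core is not a hole.
\end{proof}

\section{Proof of Theorem \ref{th:main3}}
\label{sec:proof2}

\begin{proof}[Proof of Theorem \ref{th:main3}]
Suppose that such a vortex exists. We keep the normalization of Section \ref{sec:proof1}, and let $\sigma=\pm1$ be the common sign of the $c_j$.

\textbf{Step 1.} \emph{Regularity of the interfaces.}
Since $u\in C^{1,\alpha}_{\mathrm{loc}}$ for $0<\alpha<1$, each $\Gamma_j$ is a finite union of $C^{1,\alpha}$ curves. The potential of a $C^{1,\alpha}$ domain is of class $C^{2,\alpha}$ up to the boundary from either side, so $u$ has this property along $\Gamma_j$, and $\Gamma_j$ is of class $C^2$. We now use the following consequence of \cite[Theorem 3.1$'$]{KNS}, which is applied to vortex patches in \cite{HMW}: if a $C^1$ function is of class $C^2$ up to a regular level curve from both sides and solves an analytic elliptic equation on each side, then the curve is analytic. Thus $\Gamma_j$ is analytic. By analytic boundary regularity for the Dirichlet problem, $u$ is analytic up to $\Gamma_j$ from each side.

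\textbf{Step 2.} \emph{Moving planes.}
In $E$ we have $-\Delta u=f(u)$ almost everywhere, where $f$ is a positive monotone step function. Hence $u>0$ in $E$, and its outward normal derivative is negative on $\partial E$. For $0\le\lambda<a$, put
\[
\Sigma_\lambda=E\cap\{x>\lambda\},\qquad v_\lambda(x,y)=u(2\lambda-x,y)-u(x,y).
\]
Then $v_\lambda\ge0$ on $\partial\Sigma_\lambda$ and $-\Delta v_\lambda=f(u+v_\lambda)-f(u)$ in $\Sigma_\lambda$. We claim that $v_\lambda\ge0$ in $\Sigma_\lambda$.

If $\sigma=-1$, then $v_\lambda$ is superharmonic where it is negative, and the claim follows. Let $\sigma=1$. The claim holds for $\lambda$ close to $a$, because $u_x(a,0)<0$. Suppose that it holds for some $\lambda>0$. Then $v_\lambda$ is superharmonic in $\Sigma_\lambda$ and positive on $\partial E\cap\{x>\lambda\}$, so it is positive in $\overline E\cap\{x>\lambda\}$. Also, $\partial_xv_\lambda=-2u_x>0$ on the chord $\overline E\cap\{x=\lambda\}$: this follows from Hopf's lemma at interior points, and from the sign of the normal derivative at the endpoints. The quotient $v_\lambda/(x-\lambda)$, extended by $-2u_x$ on the chord, is jointly continuous in $(\lambda,x,y)$. By compactness it remains positive for slightly smaller $\lambda$. Since the claim is a closed condition, it holds down to $\lambda=0$.

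The same argument applies in the directions $-x$ and $\pm y$. So $u$ is even in $x$ and in $y$ in $E$, with $xu_x\le0$ and $yu_y\le0$. Lemma \ref{le:hopf} below, applied to constant vector fields, improves this to
\begin{equation}\label{eq:monotone}
u_x<0\ \text{ in }\overline E\cap\{x>0\},\qquad u_y<0\ \text{ in }\overline E\cap\{y>0\}.
\end{equation}
In particular, each $\Gamma_j$ is a Jordan curve, symmetric in both axes, which meets the positive real axis at a single point $x_j$. We have
\[
x_{n+1}:=0<x_n<\dots<x_1<x_0:=a .
\]

\textbf{Step 3.} \emph{Comparison with the confocal ellipses.}
In the open quadrant $O=E\cap\{x>0,\,y>0\}$ we use elliptic coordinates $z=\cosh(\xi+i\theta)$, with $\xi>0$ and $0<\theta<\pi/2$. The vector field
\[
X=\partial_\theta z=ir=(-\cosh\xi\sin\theta,\ \sinh\xi\cos\theta)=:(X^1,X^2)
\]
is holomorphic in $O$ and continuous in $\overline O$, and
\[
\dive X=\frac{2\sin2\theta}{\cosh2\xi-\cos2\theta}>0\quad\text{in }O.
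\]
We claim that $\varphi:=X\cdot\nabla u=\partial_\theta u$ is positive in $O$.

By \eqref{eq:monotone}, the function $h=-u_x-u_y$ is positive in $\overline O\setminus\{0\}$, and $\varphi\ge X^2u_y\ge-X^2h$. Now $X^2=0$ on the imaginary axis and on $[0,1]$, while $u_y=0$ on $[1,a]$ and $\varphi=0$ on $\partial E$. Hence the lower limit of $\varphi/h$ is nonnegative at every point of $\partial O$. If the claim were false, $\varphi/h$ would attain a minimum $-K\le0$ in $O$. The nonnegative function $\varphi+Kh=(X-(K,K))\cdot\nabla u$ would then vanish identically, by Lemma \ref{le:hopf}. This is impossible, since its Laplacian in $L_j\cap O$ is $-g_j\dive X<0$. The claim follows.

Consequently, $D_j\cap O$ has the form $\{\theta>\theta_j(\xi)\}$ with $0\le\theta_j\le\pi/2$, and $0<\theta_j(\xi)<\pi/2$ for $\xi$ in some interval. In elliptic coordinates,
\[
(4\re z^2-1)\dd A=\tfrac12(1+2\cosh2\xi\cos2\theta)(\cosh2\xi-\cos2\theta)\dd\xi\dd\theta .
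\]
For each $\xi>0$, this density has integral zero over $0<\theta<\pi/2$ and changes sign once, from positive to negative. Using the symmetry of $D_j$, we conclude that
\begin{equation}\label{eq:moment}
\int_{D_j}(4z^2-1)\dd A<0\qquad(1\le j\le n).
\end{equation}

Formula \eqref{eq:field} holds here too. Since $\Cau$ is odd, and real on the real axis, it takes the form
\begin{equation}\label{eq:beta}
\Cau=k(z-r)+\frac\beta r\quad\text{outside }E,\qquad k,\beta\in\R .
\end{equation}
The coefficients of $z^{-1}$ and $z^{-3}$ at infinity are $k/2+\beta$ and $k/8+\beta/2$. Comparing them with the moments in the expansion of $\Cau$, we find $\pi\beta=\sum_jc_j\int_{D_j}(4z^2-1)\dd A$. By \eqref{eq:moment},
\begin{equation}\label{eq:sign}
\sigma\beta<0 .
\end{equation}
As $\Cau$ is bounded, and analytic on $(x_1,\infty)$, it follows from \eqref{eq:beta} that $x_1>1$.

\textbf{Step 4.} \emph{Transmission conditions on the major axis.}
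The function $P_j=4\partial_zu+g_j\bar z$ is holomorphic in $L_j$. By Steps 1 and 2, it is real and analytic on $[x_{j+1},x_j]$, endpoints included, where
\begin{equation}\label{eq:axis}
P_j(x)=2u_x(x,0)+g_jx .
\end{equation}
As in \eqref{eq:P}, $P_0+\Cau$ is affine. So, by \eqref{eq:beta} and \eqref{eq:sign}, $P_0$ continues analytically to $(1,\infty)$ and
\begin{equation}\label{eq:blowup}
\sigma P_0(x)\to+\infty\quad\text{as }x\downarrow1 .
\end{equation}

Let $S_j$ be the Schwarz function of $\Gamma_j$, that is, the function holomorphic near $\Gamma_j$ which equals $\bar z$ on $\Gamma_j$. By symmetry it is real on the real axis near $x_j$, and
\[
S_j(x_j)=x_j,\qquad S_j'(x_j)=-1,\qquad S_j\circ S_j=\mathrm{id}.
\]
Choose the real primitive $F_j$ of $P_j$ for which $4u=U_j(z,\bar z)$ in $L_j$ near $[x_{j+1},x_j]$, where
\[
U_j(z,w)=-g_jzw+F_j(z)+F_j(w).
\]
The continuity of $\nabla u$ across $\Gamma_j$ and the condition $u=t_j$ on $\Gamma_j$ give, for $x$ near $x_j$,
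\begin{equation}\label{eq:transmission}
P_j=P_{j-1}+c_jS_j,\qquad U_{j-1}(x,S_j(x))=U_j(x,S_j(x))=4t_j .
\end{equation}

We call $s\in(1,x_1]$ \emph{admissible} if every $S_j$ with $x_j\ge s$ continues analytically to $[s,x_j]$, with $S_j'<0$ there. In that case $S_j$, being its own inverse, is analytic on $I_j=[s,S_j(s)]$. We show by induction on $j$, for $x_j\ge s$, that
\begin{equation}\label{eq:order}
S_j<S_{j-1}\ \text{ on }[s,x_j]\ \text{ if }j\ge2,\qquad\text{and}\qquad P_j\ \text{ continues to $I_j$ as }\ P_0+\sum_{i=1}^jc_iS_i .
\end{equation}
For $j=1$ this is clear. Assume it for $j-1$, so that $F_{j-1}$ is analytic on $I_{j-1}$. At $x_j$ we have $S_j(x_j)=x_j<x_{j-1}<S_{j-1}(x_j)$. If the inequality failed, there would be a largest $x\in[s,x_j)$ with $S_j(x)=S_{j-1}(x)$. Both identities in \eqref{eq:transmission} that involve $U_{j-1}$ continue analytically up to this point, and they give $t_j=t_{j-1}$, which is false. Hence the inequality holds and $I_j\subset I_{j-1}$. The formula for $P_j$ then follows from \eqref{eq:transmission}.

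\textbf{Step 5.} \emph{Continuation up to the focus.}
We prove that every $s\in(1,x_1]$ is admissible. The admissible numbers form a relatively open subinterval of $(1,x_1]$ containing $x_1$. Suppose that its infimum $s$ is greater than $1$. It suffices to show that $s$ is admissible.

Let $m$ be the index with $x_{m+1}\le s<x_m$. By \eqref{eq:order},
\begin{equation}\label{eq:sum}
\sum_{j=1}^m|c_j|S_j=\sigma(P_m-P_0)\quad\text{on }(s,x_m].
\end{equation}
The right-hand side is analytic on $[s,x_m]$, and all the $S_j'$ are negative. Therefore $-M\le S_j'<0$ on $(s,x_m]$ for some constant $M$ and all $j\le m$. In particular, the limits $a_j=S_j(s+)$ are finite, and $a_m\le\dots\le a_1$.

For $j\le m$ and $x\in(s,x_m]$, put
\[
N_j(x)=-\partial_zU_{j-1}(x,S_j(x))=g_{j-1}S_j(x)-P_{j-1}(x).
\]
Inserting $P_{j-1}=P_m-\sum_{i=j}^m(g_i-g_{i-1})S_i$ and \eqref{eq:axis}, we obtain
\[
N_j=\sum_{i=j}^{m-1}g_i(S_i-S_{i+1})+g_m(S_m-x)-2u_x(x,0).
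\]
All the $g_i$ are positive and $S_m(x)\ge x$. So \eqref{eq:order} and \eqref{eq:monotone} give $N_j\ge\delta$ on $(s,x_m]$ for some $\delta>0$. Differentiating \eqref{eq:transmission}, we get
\begin{equation}\label{eq:partials}
\partial_zU_{j-1}(x,S_j(x))\le-\delta,\qquad \partial_wU_{j-1}(x,S_j(x))=\frac{N_j(x)}{S_j'(x)}\le-\frac\delta M .
\end{equation}

We now argue by induction on $j\le m$. Suppose that each $S_i$ with $i<j$ is analytic on $[s,x_i]$, with negative derivative. Then these functions are analytic on $[s,a_i]\supset[s,a_j]$, and so $F_{j-1}$ is analytic on $[s,a_j]$. Thus $U_{j-1}$ is analytic near $(s,a_j)$, where both of its partial derivatives are negative by \eqref{eq:partials}. The implicit function theorem, applied to $U_{j-1}=4t_j$, continues $S_j$ analytically across $s$, with negative derivative. This completes the induction. If $x_{m+1}=s$, the condition on $S_{m+1}$ holds trivially. Hence $s$ is admissible.

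\textbf{Step 6.} \emph{The contradiction.}
Let $m$ now be the index with $x_{m+1}\le1<x_m$. By Step 5, the identity in \eqref{eq:sum} holds on $(1,x_m]$. Its left-hand side is positive, so $\sigma P_0\le\sigma P_m$ there. But $P_m$ is bounded on $[1,x_m]$, and this contradicts \eqref{eq:blowup}.
\end{proof}

The following lemma uses only the regularity established in Step 1.

\begin{lemma}\label{le:hopf}
Let $O\subset E$ be open and connected, and let $Y:O\to\C\simeq\R^2$ be holomorphic, with $\dive Y\ge0$. If $W=Y\cdot\nabla u$ is nonnegative in $O$, then either $W>0$ in $O$ or $W\equiv0$ in $O$.
\end{lemma}

\begin{proof}
By the Cauchy--Riemann equations, $-\Delta W=g_j\dive Y\ge0$ in $L_j\cap O$. Since $W$ is continuous, it suffices to show that its zero set is open. Away from the interfaces, this is the strong maximum principle.

Let $W(z_*)=0$ with $z_*\in\Gamma_j$. As $\nabla u(z_*)\ne0$, the vector $Y(z_*)$ is tangent to $\Gamma_j$. The gradient of $u$ is continuous across $\Gamma_j$, so its tangential derivative $D^2u\,Y$ has the same limit at $z_*$ from both sides. The same is then true of $\nabla W$. Since $z_*$ is a minimum point, the derivatives of $W$ along the two opposite normals are both nonnegative, and so both vanish. Hopf's lemma now gives $W\equiv0$ near $z_*$ on each side of $\Gamma_j$.
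\end{proof}

\begin{thebibliography}{99}

\bibitem{Ax} J.~Ax, On Schanuel's conjectures, \emph{Ann. of Math.} 93 (1971), 252--268.

\bibitem{Bu} J.~Burbea, Motions of vortex patches, \emph{Lett. Math. Phys.} 6 (1982), 1--16.

\bibitem{Da} P.~J.~Davis, \emph{The Schwarz Function and Its Applications}, Carus Math. Monographs 17, Mathematical Association of America, 1974.

\bibitem{HHMV} F.~de la Hoz, T.~Hmidi, J.~Mateu, and J.~Verdera, Doubly connected V-states for the planar Euler equations, \emph{SIAM J. Math. Anal.} 48 (2016), 1892--1928.

\bibitem{DS} N.~De Nitti and S.~Sakaguchi, Symmetry results for some overdetermined obstacle problems, arXiv preprint, 2023.

\bibitem{GNN} B.~Gidas, W.-M.~Ni, and L.~Nirenberg, Symmetry and related properties via the maximum principle, \emph{Comm. Math. Phys.} 68 (1979), 209--243.

\bibitem{GPSY} J.~G\'omez-Serrano, J.~Park, J.~Shi, and Y.~Yao, Symmetry in stationary and uniformly rotating solutions of active scalar equations, \emph{Duke Math. J.} 170 (2021), 2957--3038.

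\bibitem{HMW} Z.~Hassainia, N.~Masmoudi, and M.~H.~Wheeler, Global bifurcation of rotating vortex patches, \emph{Comm. Pure Appl. Math.} 73 (2020), 1933--1980.

\bibitem{Hm} T.~Hmidi, Rotating vortex patches: rigidity, bifurcation, and unified structures, arXiv:2609.07895, 2026.

\bibitem{HMV} T.~Hmidi, J.~Mateu, and J.~Verdera, On rotating doubly connected vortices, \emph{J. Differential Equations} 258 (2015), 1395--1429; arXiv:1310.0335.

\bibitem{KS} H.~Kang and S.~Sakaguchi, A symmetry theorem in two-phase heat conductors, \emph{Math. Eng.} 5 (2023).

\bibitem{KNS} D.~Kinderlehrer, L.~Nirenberg, and J.~Spruck, Regularity in elliptic free boundary problems I, \emph{J. Analyse Math.} 34 (1978), 86--119.

\bibitem{MS} D.~W.~Moore and P.~G.~Saffman, Structure of a line vortex in an imposed strain, in \emph{Aircraft Wake Turbulence and Its Detection}, Plenum, 1971, 339--354.

\bibitem{Mo} H.~Moritz, \emph{The Figure of the Earth}, Wichmann, Karlsruhe, 1990.

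\bibitem{PF} L.~M.~Polvani and G.~R.~Flierl, Generalized Kirchhoff vortices, \emph{Phys. Fluids} 29 (1986), 2376--2379.

\bibitem{Se} J.~Serrin, A symmetry problem in potential theory, \emph{Arch. Rational Mech. Anal.} 43 (1971), 304--318.

\end{thebibliography}

\end{document}
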